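\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\gn{\mathfrak g^\natural}
\newcommand\hv{h^\vee}
\newcommand\C{\mathbb C}
\newcommand\vac{{\bf 1}}
\newcommand\J[1]{{J^{\{#1\}}}}
\newcommand\G[1]{{G^{\{#1\}}}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Conformal levels of minimal $W$-algebras]{Conformal and collapsing
levels of minimal $W$-algebras: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Adamovi\'c, Kac,
M\"oseneder Frajria, Papi and Per\v{s}e, of the collapsing and conformal
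levels of the simple minimal $W$-algebra $W_k(\g,\theta)$, for $\g$ a basic
simple Lie superalgebra. The proof consists in computing the central charge
of the coset Virasoro vector in two ways. In particular, the levels
$-\frac23\hv$ and $-\frac{\hv-1}{2}$ come from a single identity, valid for
all $\g$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a basic simple Lie superalgebra with a minimal root $-\theta$,
and let $k\ne-\hv$. The simple minimal $W$-algebra $W_k(\g,\theta)$ of
\cite{KRW}, \cite{KW} is generated by a Virasoro vector $\omega$ of central
charge $c(\g,k)$, by fields $\G{u}$ of weight $3/2$, and by an affine vertex
subalgebra $\mathcal V_k(\gn)$. One calls $k$ {\sl collapsing} when this
subalgebra is all of $W_k(\g,\theta)$, and {\sl conformal} when its Sugawara
vector $\omega_{sug}$ equals $\omega$. Write $c_{sug}$ for the central charge
of $\omega_{sug}$.

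Both kinds of levels were classified in \cite{AKMPP}. The main theorem of
that paper consists of the following statements.
\begin{enumerate}
\item The collapsing levels are the non-critical roots of an explicit monic
quadratic polynomial $p(k)$. At these levels $W_k(\g,\theta)$ is a tensor
product of simple affine vertex algebras (Theorem \ref{coll} below).
\item A level at which $\omega_{sug}$ is defined is conformal if and only if
$c(\g,k)=c_{sug}$. This holds whenever the level is collapsing (Theorem
\ref{conf}).
\item Any other conformal level equals $-\frac23\hv$ or $-\frac{\hv-1}2$
(Theorem \ref{conf}), and there is a complete list of the cases in which each
value occurs (Proposition \ref{list}).
\end{enumerate}

In \cite{AKMPP}, $p(k)$ is extracted from the explicit formula for
$[\G{u}_\lambda\G{v}]$. Statements (2) and (3) are obtained by computing, for
one family of Lie superalgebras after another, the Casimir eigenvalues of the
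components of $\gn$ on $\g_{-1/2}$, and solving the resulting equations. The
authors point out that this leaves unexplained why the same two values always
appear. Statement (2) was later derived from a general criterion by
Adamovi\'c, M\"oseneder Frajria and Papi \cite{AMP}; see \cite{A+},
\cite{AMP2} for further developments beyond the minimal case. With such a
criterion, the equation $c(\g,k)=c_{sug}$ still has to be solved in each
family, and (1) has to be proved separately.

We obtain (1), (2) and (3) together. Let $\delta(k)$ be the conformal weight
of the fields $\G{u}$ with respect to $\omega-\omega_{sug}$. One commutator
in the $W$-algebra and one supertrace in $\g$ give, respectively,
\begin{align}
(k+\hv)(c_{sug}-c(\g,k))&=4p(k)\delta(k),\label{A}\\
(k+\hv)(c_{sug}-c(\g,k))&=(3k+2\hv)(2k+\hv-1)\label{B}\\
&\qquad-2(\hv-2)(2k+\hv)\delta(k).\notag
\end{align}
At a non-collapsing conformal level both $\delta(k)$ and the left hand side
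vanish, so \eqref{B} yields the two values in (3). Statement (2) follows from
\eqref{A}. Comparing the two identities gives the sum of the roots of $p(k)$,
which is enough to determine it.

We never compute the Casimir eigenvalues of the individual components, nor
the weights of $\g_{-1/2}$. Of the formula for $[\G{u}_\lambda\G{v}]$ we use
only its general shape and the coefficient of $\omega$. The individual Lie
superalgebras are considered only in Proposition \ref{list}, where dual
Coxeter numbers are substituted into the general answer.

Several ingredients are borrowed. The argument that the levels of
$\mathcal V_k(\gn)$ divide $p(k)$, and the use of singular vectors, in
particular of $\omega-\omega_{sug}$, come from \cite{AKMPP}; we include the
proofs. Identity \eqref{A} is an instance, for the coset Virasoro vector of
\cite{GKO}, of the rule from \cite{BPZ} that the Virasoro field occurs with
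coefficient $2\Delta/c$ in the product of a primary field of weight $\Delta$
with its dual. Computing a Sugawara central charge through Dynkin indices, as
we do for \eqref{B}, is familiar from \cite{GNO}. Uniform treatments of the
structure constants of minimal $W$-algebras through the Jacobi identity are
given in \cite{FL}, \cite{KMP1}, and the closed form \eqref{pk} of $p(k)$ is
known (cf.\ \cite[Section 7]{KMP2}). For $\g=sl(n)$ the factorized coset
central charge appears in \cite{ACKL}. We have not found \eqref{B}, or its
combination with \eqref{A}, in the literature.

\vskip10pt
{\bf Notation.} We work over $\C$, and $\sdim$ denotes superdimension. For a
vector $a$ of conformal weight $\Delta$ we write
$Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\Delta}$. An empty tensor product
is $\C$.

\section{Minimal gradings and minimal $W$-algebras}

Normalize the invariant form of $\g$ by $(\theta|\theta)=2$, and let $2\hv$
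be the eigenvalue of the Casimir operator on $\g$. Equivalently, the Killing
form of $\g$ is $2\hv(\cdot|\cdot)$. Take root vectors $e_{\pm\theta}$ such
that $x=[e_\theta,e_{-\theta}]$ satisfies $\theta(x)=1$. Then
$(x|x)=\frac12$, and $\ad x$ defines the grading
$$
\g=\C e_{-\theta}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\C e_\theta,
\qquad \g_0=\gn\oplus\C x,
$$
where $\gn$ is the centralizer of $\{e_{-\theta},x,e_\theta\}$. The map
$\ad e_\theta:\g_{-1/2}\to\g_{1/2}$ is an isomorphism of $\gn$-modules, so
the form $\langle u,v\rangle=(e_\theta|[u,v])$ on $\g_{-1/2}$ is
non-degenerate.

As in \cite{AKMPP}, we leave out $\g=sl(2)$ and $\g=sl(n+2|n)$, and we always
assume $k\ne-\hv$. Then $\g_{-1/2}\ne0$. We use three standard facts on
minimal gradings \cite[Tables 1--3 and Lemma 5.1]{KW}.
\begin{itemize}
\item[(F1)] $\gn=\bigoplus_{i\in I}\gn_i$, where each ideal $\gn_i$ is either
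simple or the one-dimensional center. The set $I$ is empty only for
$\g=spo(2|1)$.
\item[(F2)] The $\gn$-module $\g_{-1/2}$ is irreducible, or is the sum of an
irreducible module and its dual.
\item[(F3)] The Casimir operator of $\g_0$ acts on $\g_{-1/2}$ as $\hv-1$.
\end{itemize}
The ideals $\gn_i$ are mutually orthogonal. Let $C_i$ be the Casimir operator
of $\gn_i$ for the restriction of $(\cdot|\cdot)$, and let $2\hv_{0,i}$ be
its eigenvalue on $\gn_i$. Put
$$
d_i=\sdim\gn_i,\qquad r_i=\tfrac12(\hv-\hv_{0,i}),\qquad k_i=k+r_i.
$$
By (F2), $C_i$ acts on $\g_{-1/2}$ as a scalar $\gamma_i$. The Casimir
operator of $\g_0$ is $2x^2+\sum_iC_i$, so (F3) reads
\begin{equation}\label{sumgamma}
\sum_{i\in I}\gamma_i=\hv-\tfrac32.
\end{equation}

\begin{lemma}\label{traces}
We have $\sdim\g=\sdim\gn+4\hv-5$. For each $i\in I$,
\begin{equation}\label{index}
r_id_i=(\hv-2)\gamma_i\qquad\text{and}\qquad[\gn_i,\g_{-1/2}]\ne0.
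\end{equation}
\end{lemma}
\begin{proof}
The supertrace of $(\ad x)^2$ is $\hv=2+\frac12\sdim\g_{-1/2}$. Hence
$\sdim\g_{-1/2}=2\hv-4$, which gives the first claim.

For $a,b\in\gn_i$, the supertrace of $\ad a\,\ad b$ is $2\hv(a|b)$ on $\g$
and $2\hv_{0,i}(a|b)$ on $\g_0$. It is therefore $2r_i(a|b)$ on each of
$\g_{\pm1/2}$. Summing over dual bases of $\gn_i$, we get
$(2\hv-4)\gamma_i=2r_id_i$.

If $\gn_i$ commuted with $\g_{-1/2}$, it would commute with $\g_{1/2}$ too,
and would be a non-zero proper ideal of $\g$.
\end{proof}

Let $W^k(\g,\theta)$ be the universal minimal $W$-algebra and
$W_k(\g,\theta)$ its simple quotient. We need only the following part of
\cite[Theorem 5.1 and Corrigendum]{KW}.

\begin{theorem}[Kac--Wakimoto]\label{KW}
$W^k(\g,\theta)$ is strongly generated by a Virasoro vector $\omega$ of
central charge
\begin{equation}\label{c}
c(\g,k)=\frac{k\sdim\g}{k+\hv}-6k+\hv-4,
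\end{equation}
and by primary vectors $\J{a}$ $(a\in\gn)$ and $\G{u}$ $(u\in\g_{-1/2})$ of
weights $1$ and $3/2$, linear in $a$ and $u$. For $a\in\gn_i$, $b\in\gn$ and
$u,v\in\g_{-1/2}$,
\begin{align}
[\J{a}_\lambda\J{b}]&=\J{[a,b]}+\lambda k_i(a|b)\vac,\qquad
[\J{a}_\lambda\G{u}]=\G{[a,u]},\label{JJ}\\
[\G{u}_\lambda\G{v}]&=-2(k+\hv)\langle u,v\rangle\omega+A_k(u,v)
+\lambda\J{b_k(u,v)}+\tfrac{\lambda^2}2f_k(u,v)\vac.\label{GG}
\end{align}
Here $A_k(u,v)$ lies in the subalgebra $\mathcal V^k(\gn)$ generated by the
$\J{a}$, while $b_k(u,v)\in\gn$ and $f_k(u,v)\in\C$ are polynomial in $k$.
\end{theorem}

Let $\mathcal V_k(\gn)$ be the image of $\mathcal V^k(\gn)$ in
$W_k(\g,\theta)$. Observe that there are no non-zero vectors of weight $1/2$.

\begin{defi}
A homogeneous vector $w$ of positive weight is {\sl singular} if $X_nw=0$ for
all $n>0$ and all generators $X=\J{a},\G{u},\omega$.
\end{defi}

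The next lemma is standard.

\begin{lemma}\label{sing}
Every singular vector $w$ of $W_k(\g,\theta)$ is zero.
\end{lemma}
\begin{proof}
We show that $a_nw=0$ for all $n>0$ and all homogeneous $a$, by induction on
the weight of $a$. This is clear for $\vac$, for generators and for
derivatives. Let $a=\,:\!bb'\!:$, with $b,b'$ of positive weight. Then $a_n$
is a sum of products of $b_j$ and $b'_l$ with $j+l=n$. One of $j,l$ is
positive. Moving that factor to the right, we express $a_nw$ through the
vectors $(b_{(m)}b')_nw$, $m\ge0$, which vanish by induction.

The ideal generated by $w$ is spanned by all the vectors $a_nw$. So it does
not contain $\vac$, and is zero by simplicity.
\end{proof}

\section{The coset central charge}

Following \cite{AKMPP}, let $\mathcal K$ be the set of levels $k\ne-\hv$ such
that $k_i+\hv_{0,i}\ne0$ whenever $k_i\ne0$. For $k\in\mathcal K$, let
$\omega_{sug}$ be the sum of the Sugawara vectors of those $\gn_i$ for which
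$k_i\ne0$. Its central charge is
$$
c_{sug}=\sum_{i:\,k_i\ne0}\frac{k_id_i}{k_i+\hv_{0,i}}.
$$
Call $k\in\mathcal K$ {\sl regular} if all $k_i$ are non-zero. All but
finitely many levels are regular.

Let $k$ be regular and put $L=\omega-\omega_{sug}\in W^k(\g,\theta)$. The
$\J{a}$ are primary of weight $1$ for both $\omega$ and $\omega_{sug}$. By
the coset construction \cite{GKO}, $L$ commutes with $\mathcal V^k(\gn)$ and
is a Virasoro element of central charge $c(\g,k)-c_{sug}$. By \eqref{JJ}, the
positive modes of the $\J{a}$ kill $\G{u}$, so
\begin{equation}\label{LG}
L_{(1)}\G{u}=\delta(k)\G{u},\qquad L_{(m)}\G{u}=0\quad(m\ge2),
\end{equation}
where $\delta$ is the rational function
\begin{equation}\label{delta}
\delta(k)=\frac32-\sum_{i\in I}\frac{\gamma_i}{2(k_i+\hv_{0,i})}.
\end{equation}
We now compute in two ways the number
$$D(k)=(k+\hv)(c_{sug}-c(\g,k)).$$

\begin{lemma}\label{first}
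For regular $k$ and $u,v\in\g_{-1/2}$, we have
$D(k)\langle u,v\rangle=\delta(k)f_k(u,v)$.
\end{lemma}
\begin{proof}
By \eqref{LG} and the commutator formula,
$$
[L_{(m)},\G{u}_{(n)}]=(L_{(0)}\G{u})_{(m+n)}+m\,\delta(k)\,\G{u}_{(m+n-1)}.
$$
Hence
$$
[L_{(3)},\G{u}_{(0)}]-[L_{(1)},\G{u}_{(2)}]=2\delta(k)\,\G{u}_{(2)}.
$$
Apply this to $\G{v}$. Using \eqref{LG} and $L_{(1)}\vac=0$, we find
$$
L_{(3)}\G{u}_{(0)}\G{v}=\delta(k)f_k(u,v)\vac.
$$
On the other hand, $L_{(3)}$ kills $\mathcal V^k(\gn)$ and sends $\omega$ to
$\frac12(c(\g,k)-c_{sug})\vac$. By \eqref{GG}, the left hand side is
therefore $D(k)\langle u,v\rangle\vac$.
\end{proof}

\begin{lemma}\label{second}
Identity \eqref{B} holds for all regular $k$.
\end{lemma}
\begin{proof}
Since $k_i=k+r_i$ and $k_i+\hv_{0,i}=k+\hv-r_i$, we have
$$
\frac{(k+\hv)k_i}{k_i+\hv_{0,i}}=k+\frac{(2k+\hv)r_i}{k_i+\hv_{0,i}}.
$$
Multiply by $d_i$ and sum over $i$. By \eqref{index} and \eqref{delta},
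$$
(k+\hv)c_{sug}=k\sdim\gn+(\hv-2)(2k+\hv)(3-2\delta(k)).
$$
By \eqref{c} and Lemma \ref{traces},
$$
(k+\hv)c(\g,k)=k\sdim\gn+k(4\hv-5)-(k+\hv)(6k-\hv+4).
$$
Subtracting gives \eqref{B}, because
\begin{multline*}
3(\hv-2)(2k+\hv)-k(4\hv-5)+(k+\hv)(6k-\hv+4)\\
=6k^2+(7\hv-3)k+2\hv(\hv-1)=(3k+2\hv)(2k+\hv-1).
\end{multline*}
\end{proof}

\section{Collapsing levels}

Fix $u_0,v_0\in\g_{-1/2}$ with $\langle u_0,v_0\rangle=1$, and define the
polynomial $p(k)=\frac14f_k(u_0,v_0)$. By Lemma \ref{first}, identity
\eqref{A} holds for all regular $k$.

\begin{prop}\label{p}
For $u,v\in\g_{-1/2}$ and $a\in\gn$,
\begin{equation}\label{pairing}
\G{u}_{(2)}\G{v}=4p(k)\langle u,v\rangle\vac,\qquad
\J{a}_{(1)}\G{u}_{(1)}\G{v}=4p(k)\langle[a,u],v\rangle\vac.
\end{equation}
For every $i\in I$,
\begin{equation}\label{pk}
p(k)=k_i\left(k+1+\tfrac12\hv_{0,i}\right),
\end{equation}
while $p(k)=(k+\frac12)(k+\frac54)$ if $I=\emptyset$. Moreover, as rational
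functions,
\begin{equation}\label{deltap}
\delta(k)=\frac{(3k+2\hv)(2k+\hv-1)}{4\,p(-k-\hv)}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{first} and \eqref{A},
$\delta(k)\bigl(f_k(u,v)-4p(k)\langle u,v\rangle\bigr)=0$ for regular $k$.
As $\delta(k)\to\frac32$ for $k\to\infty$, the polynomial in parentheses is
zero. This is the first formula in \eqref{pairing}. The second follows from
it, since $[\J{a}_{(1)},\G{u}_{(1)}]=\G{[a,u]}_{(2)}$ and
$\J{a}_{(1)}\G{v}=0$.

Put $q(k)=p(k)+\frac12(\hv-2)(2k+\hv)$. Comparing \eqref{A} and \eqref{B},
we get
$$
4\delta(k)\,q(k)=(3k+2\hv)(2k+\hv-1)=6k^2+(7\hv-3)k+O(1)
$$
as $k\to\infty$. By \eqref{delta} and \eqref{sumgamma},
$4\delta(k)=6-(2\hv-3)k^{-1}+O(k^{-2})$. Therefore
$q(k)=k^2+(\frac32\hv-1)k+O(1)$, that is,
\begin{equation}\label{linear}
p(k)=k^2+\left(\tfrac12\hv+1\right)k+p(0).
\end{equation}
This implies $p(-k-\hv)=q(k)$, and \eqref{deltap} is proved.

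For $a\in\gn_i$, the second formula in \eqref{pairing} reads
$$k_i\,(a|b_k(u,v))=4p(k)\langle[a,u],v\rangle,$$
an identity of polynomials in $k$. By \eqref{index}, we can choose $a,u,v$
with $\langle[a,u],v\rangle\ne0$. So $k_i$ divides $p(k)$, and \eqref{linear}
gives the other factor in \eqref{pk}.

If $I=\emptyset$, then $\hv=\frac32$ and $\delta=\frac32$, and $p(k)$ is read
off from \eqref{deltap}.
\end{proof}

Denote by $V_{k_i}(\gn_i)$ the graded simple quotient of the universal affine
vertex algebra $V^{k_i}(\gn_i)$ attached to the form $k_i(\cdot|\cdot)$. It
equals $\C\vac$ when $k_i=0$.

\begin{theorem}\label{coll}
A level $k\ne-\hv$ is collapsing if and only if $p(k)=0$. In that case
\begin{equation}\label{tensor}
W_k(\g,\theta)\cong\bigotimes_{i:\,k_i\ne0}V_{k_i}(\gn_i).
\end{equation}
\end{theorem}
\begin{proof}
We work in $W_k(\g,\theta)$. If $k$ is collapsing, all weights are integers.
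Hence all $\G{u}$ vanish, and $p(k)=0$ by \eqref{pairing}.

Conversely, let $p(k)=0$. The vector $\G{u}_{(1)}\G{v}=\J{b_k(u,v)}$ is
primary of weight $1$. It is killed by the positive modes of the fields $J$
by \eqref{pairing}, and by those of the fields $G$ for reasons of weight. So
it is zero by Lemma \ref{sing}. As $\G{u}_{(2)}\G{v}=0$ too, each $\G{v}$ is
singular, hence zero. Now \eqref{GG} gives
$2(k+\hv)\omega=A_k(u_0,v_0)\in\mathcal V_k(\gn)$, so $k$ is collapsing.

In this case $W_k(\g,\theta)$ is a simple quotient of
$\bigotimes_iV^{k_i}(\gn_i)$, graded by $\omega_0$. It is thus the quotient
by the maximal graded ideal, which is the radical of the Shapovalov form.
This form is the tensor product of the forms of the factors, whence
\eqref{tensor}.
\end{proof}

\section{Conformal levels}

\begin{defi}
A level $k\in\mathcal K$ is {\sl conformal} if $\omega=\omega_{sug}$ in
$W_k(\g,\theta)$.
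\end{defi}

\begin{theorem}\label{conf}
A level $k\in\mathcal K$ is conformal if and only if $c(\g,k)=c_{sug}$.
Every collapsing level in $\mathcal K$ is conformal. A non-collapsing level
$k\in\mathcal K$ is conformal if and only if $\delta(k)=0$, and then
$$k=-\tfrac23\hv\qquad\text{or}\qquad k=-\tfrac{\hv-1}2.$$
\end{theorem}
\begin{proof}
At a conformal level the two central charges obviously agree.

Let $k\in\mathcal K$ be collapsing. By \eqref{tensor}, $W_k(\g,\theta)$ is
generated by the $\J{a}$ with $a\in\gn_i$, $k_i\ne0$. These are primary of
weight $1$ for both $\omega$ and $\omega_{sug}$, so $\omega-\omega_{sug}$ is
central. Thus $2(\omega-\omega_{sug})=\omega_{(1)}(\omega-\omega_{sug})=0$,
and $k$ is conformal.

Let $k\in\mathcal K$ be non-collapsing. Then $p(k)\ne0$, so $k$ is regular by
\eqref{pk}. By \eqref{A}, the conditions $c(\g,k)=c_{sug}$ and $\delta(k)=0$
are equivalent. Suppose that they hold. We check that $L$ is singular. It
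commutes with the $\J{a}$. It is a Virasoro element of central charge $0$
commuting with $\omega_{sug}$, so $\omega_nL=0$ for $n>0$. By \eqref{LG},
$L_{(m)}\G{u}=0$ for all $m\ge1$, so $\G{u}_{(m)}L=0$ for all $m\ge1$ by
skew-symmetry. Lemma \ref{sing} now shows that $k$ is conformal. Finally,
\eqref{B} reduces to $(3k+2\hv)(2k+\hv-1)=0$.
\end{proof}

Theorem \ref{conf}, together with \eqref{pk} and \eqref{deltap}, determines
all conformal levels in terms of $\hv$ and the $\hv_{0,i}$. To write them out
we substitute the values of these numbers \cite[Tables 1--4]{KW}, recalled in
Table 1. The last two columns give, by Proposition \ref{p}, the factorization
$p(k)=(k+r)(k+s)$.

In $sl(m|n)$, $osp(m|n)$ and $spo(n|m)$, the root $\theta$ belongs to
$sl(m)$, $so(m)$ and $sp(n)$ respectively, and Lie algebras are included. We
count $sl(2|1)=spo(2|2)$ and $so(5)=sp(4)$ in row (d) only, and $sl(3)$ in
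row (e) only. Row (e) consists of
$$sl(3),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8,\ psl(m|m),$$
with $\hv=3,4,9,12,18,30,0$ respectively, and of $F(4)$ and $G(3)$ with both
choices of $\theta$, for which $\hv=-2,3$ and $\hv=-\frac32,2$.

\begin{center}\small
\renewcommand\arraystretch{1.4}
Table 1\par\nopagebreak\smallskip
\begin{tabular}{c|c|c|c|c|c}
&$\g$&$\hv$&values of $\hv_{0,i}$&$r$&$s$\\\hline
(a)&$sl(m|n)$, $m\ne n$&$m-n$&$0,\ \hv-2$&$\hv/2$&$1$\\
(b)&$osp(m|n)$&$m-n-2$&$2,\ \hv-4$&$\hv/2-1$&$2$\\
(c)&$D(2,1;a)$&$0$&$2a,\ -2-2a$&$-a$&$1+a$\\
(d)&$spo(n|m)$&$\frac{n-m}2+1$&$\hv-1$&$1/2$&$(\hv+1)/2$\\
(e)&listed above&listed above&$\frac23\hv-2$&$\hv/6+1$&$\hv/3$
\end{tabular}
\end{center}

\begin{prop}\label{list}
Each of $-\frac23\hv$ and $-\frac{\hv-1}2$ is a non-collapsing conformal
level under the condition shown in Table 2. A dash contributes no level, and
there are no other non-collapsing conformal levels.
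\end{prop}

\begin{center}\small
\renewcommand\arraystretch{1.4}
Table 2\par\nopagebreak\smallskip
\begin{tabular}{c|c|c}
&$k=-\frac23\hv$&$k=-\frac{\hv-1}2$\\\hline
(a)&$\hv\ne3$&$\hv\ne-1,1,3$\\
(b)&$\hv\ne-6,0,3,6$&$\hv\ne-1,3,5$\\
(c)&---&$a\ne\frac12,-\frac12,-\frac32$\\
(d)&$\hv\ne0,\frac32,3$&---\\
(e)&---&$\hv\ne3$
\end{tabular}
\end{center}

\begin{proof}
For $spo(2|1)$ we have $\hv=\frac32$, and $\delta=\frac32$ has no zeros.
Otherwise the non-collapsing levels in $\mathcal K$ form the complement of
$$E=\{-\hv,-r,-s\}\cup\{r_i-\hv\mid i\in I\},$$
and we must find the zeros outside $E$ of
$$
\delta(k)=\frac32\cdot
\frac{(k+\frac23\hv)(k+\frac{\hv-1}2)}{(k+\hv-r)(k+\hv-s)}.
$$
In rows (a)--(c), the $r_i$ take the values $r$ and $s$, so the denominator
has no zero outside $E$. In rows (d) and (e) all $r_i$ equal $r$. There
$k+\hv-s$ cancels the second factor of the numerator in row (d), and the
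first factor in row (e).

It remains to discard those of the surviving roots which lie in $E$. We have
\begin{align*}
-\tfrac23\hv\in E&\iff
\hv\in\{0,\tfrac32r,\tfrac32s\}\cup\{3r_i\mid i\in I\},\\
-\tfrac{\hv-1}2\in E&\iff
\hv\in\{-1,2r+1,2s+1\}\cup\{2r_i-1\mid i\in I\}.
\end{align*}
With $r,s$ from Table 1, these are linear equations in $\hv$ (in $a$ for row
(c), where $\hv=0$). The solutions that occur in the given row are the values
excluded in Table 2.
\end{proof}

\begin{rem}
The polynomials $(k+r)(k+s)$ are those of \cite[Table 4]{AKMPP}. Table 2
agrees with Propositions 4.5--4.7 of the 2016 preprint of \cite{AKMPP},
except in one entry. For $\g=F(4)$ with $\gn=D(2,1;2)$ we have $\hv=3$, and
$-\frac{\hv-1}2=-1$ is listed there as non-collapsing. This level is
conformal, but it is a root of $p(k)=(k+\frac32)(k+1)$, hence collapsing.
\end{rem}

\end{document}
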